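\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cF}{\mathcal{F}}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}

\title{Bi-Lagrangian structures and the complexified Hermitian metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Loustau and Sanders proved that any complexification of a real-analytic Kähler manifold is complex bi-Lagrangian near the real locus. We give a proof that rests on one tensor, the holomorphic extension of the Hermitian metric. Its two kernels define the Lagrangian foliations, and its skew and symmetric parts are, up to constants, the symplectic form and the bi-Lagrangian metric. The same tensor gives a closed formula for their almost hyper-Hermitian structure. This removes a simple connectivity assumption, and shows that the structure is integrable exactly when the Kähler metric is flat.

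\bigskip
\noindent\textbf{2020 Mathematics Subject Classification:} Primary: 53C15; Secondary: 32Q15 $\cdot$ 53C26 $\cdot$ 53D05
\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

Two transverse Lagrangian foliations make a symplectic manifold into a \emph{bi-Lagrangian} manifold. They determine a metric and a torsion-free connection, which goes back to He{\ss} \cite{Hess}. These notions also make sense in the holomorphic category, where Loustau and Sanders established a general source of examples \cite[Theorem 3.8]{LS}: if $N$ is a real-analytic Kähler manifold, then any complexification of $N$ is bi-Lagrangian near $N$, and its metric is $-i$ times the holomorphic extension of the Kähler metric. Their study of quasi-Fuchsian space is based on this theorem. See \cite{EMRST} for recent developments.

The proof in \cite{LS} has three stages. After extending the metric $g_0$, the complex structure $I_0$ and the Kähler form $\omega_0$, one checks in coordinates that two natural foliations are Lagrangian. Next, one shows that the extension of $I_0$ and the ambient complex structure form a bicomplex structure inducing these foliations \cite[Theorem 3.13]{LS}. Finally, one identifies the metric by analytic continuation of the relation between $g_0$, $I_0$ and $\omega_0$ \cite[Theorem 3.14]{LS}.

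That proof is already elementary, but its three stages can be replaced by one. In section \ref{sec:main} we extend only the Hermitian metric $h=g_0-i\omega_0$. The matrix of its extension $H$ has the shape $\left(\begin{smallmatrix}0&A\\0&0\end{smallmatrix}\right)$, and the theorem can be read from it (Theorem \ref{thm:main}):
\begin{itemize}
\item The left and right kernels of $H$ are tangent to the two foliations.
\item The skew part of $H$, multiplied by $i$, is the symplectic form.
\item The symmetric part of $H$, multiplied by $-i$, is the bi-Lagrangian metric.
\end{itemize}
We never extend $I_0$, and we use neither bicomplex structures nor the uniqueness of complexifications.

In section \ref{sec:HH} we turn to the second existence theorem of Loustau and Sanders, which provides an almost hyper-Hermitian structure in the complexification \cite[\S 6.3]{LS}. They construct it by parallel transport, which calls for a curvature computation, a path-independence argument and simply connected leaves. The tensor $H$ supplies the parallel frames directly, so all three can be dropped (Theorem \ref{thm:HH}). The resulting formula also confirms their expectation that integrability is equivalent to the flatness of $g_0$ (Theorem \ref{thm:flat}).

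\bigskip

Several ingredients come from earlier work. Treating $z$ and $\bar z$ as independent variables in Kähler geometry is a classical device, used notably by Calabi \cite{Calabi}. The extended Kähler form and the two foliations appear in the twistor construction of Feix \cite{Feix}; see also \cite[\S 5]{Abasheva}. Describing a linear bi-Lagrangian structure as a pairing between two subspaces is standard \cite{Bryant,HL}. In the case of quasi-Fuchsian space, El Emam \cite{ElEmam} expresses both the metric and the symplectic form by one integral pairing. Section \ref{sec:HH} uses the usual quaternionic structure on the sum of a Hermitian space and its dual \cite[\S 2]{Freed}, and the triviality along the leaves of a bundle pulled back from one factor \cite[\S 2.1]{BC}. Our contribution is to base both theorems on the unsymmetrized tensor $H$.

\bigskip

\noindent\emph{A note to the reader:} No result from these references is used in the proofs. Section \ref{sec:background} contains the classical facts needed to state the main theorem, and a reader who knows them can start at section \ref{sec:main}.

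\section{Bi-Lagrangian structures and complexification}\label{sec:background}

In this section, we fix the definitions, following the sign conventions of \cite{LS}. Throughout, $M$ is a complex manifold with almost complex structure $J$, and $TM$ is regarded as a complex vector bundle in which $i$ acts as $J$. A \emph{holomorphic tensor} is a complex multilinear form on $TM$ whose coefficients in holomorphic charts are holomorphic. For a bilinear form $B$, we put $B^t(u,v)=B(v,u)$.

\subsection{Complex bi-Lagrangian structures}

\begin{definition}
A \emph{complex bi-Lagrangian structure} is a triple $(\omega,\cF_1,\cF_2)$, where $\omega$ is a closed nondegenerate holomorphic $2$-form and $\cF_1$, $\cF_2$ are transverse holomorphic foliations of half dimension, on whose leaves $\omega$ vanishes. Its \emph{metric} is
\[
g(u,v)=\omega(Fu,v),
\]
where $F$ is the endomorphism equal to $+1$ on $T\cF_1$ and to $-1$ on $T\cF_2$. Its \emph{connection} $\nabla$ is the Levi-Civita connection of $g$, that is, the unique torsion-free holomorphic connection with $\nabla g=0$.
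\end{definition}

\subsection{Holomorphic extension}

Let $N\subset M$ be a connected, embedded, real-analytic submanifold. We say that $M$ is a \emph{complexification} of $N$ if $T_xM=T_xN\oplus JT_xN$ for all $x\in N$. A holomorphic tensor on an open set $U\subset M$ \emph{extends} a complex-valued covariant tensor $T$ on $N$ if its pullback to $U\cap N$ is $T$.

\begin{lemma}\label{lem:ext}
Let $M$ be a complexification of $N$.
\begin{enumerate}[(i)]
\item On a connected open set that meets $N$, a tensor has at most one holomorphic extension.
\item Every real-analytic covariant tensor $T$ on $N$ has a holomorphic extension $T^c$ to a neighborhood of $N$.
\end{enumerate}
\end{lemma}

\begin{proof}
The power series of a local parametrization of $N$ defines a holomorphic map from an open set of $\C^m$ to $M$, where $m=\dim_\R N$. Its differential is invertible at real points because $T_xM=T_xN\oplus JT_xN$. So the pair $(M,N)$ is locally $(\C^m,\R^m)$. In this model a tensor is extended coefficient by coefficient, and a holomorphic function that vanishes on $\R^m$ has zero Taylor series there. This gives (i) and local existence.

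To glue, fix a Riemannian metric on $M$, and for each $x\in N$ choose an extension $T^{(x)}$ on a ball $B(x,3r_x)$. If $B(x,r_x)$ meets $B(y,r_y)$ and $r_y\le r_x$, then $B(y,r_y)\subset B(x,3r_x)$, so $T^{(x)}=T^{(y)}$ on $B(y,r_y)$ by (i). We obtain an extension on $\bigcup_x B(x,r_x)$.
\end{proof}

\subsection{The canonical foliations}

Suppose now that $N$ is itself a complex manifold, with holomorphic coordinates $\zeta^1,\dots,\zeta^n$ near a point $x$. Let $z^j$ and $w^j$ be the holomorphic extensions of the functions $\zeta^j$ and $\bar\zeta^j$. The forms $d\zeta^j$, $d\bar\zeta^j$ are a basis of $\operatorname{Hom}_\R(T_xN,\C)=\operatorname{Hom}_\C(T_xM,\C)$, so $(z,w)$ is a chart of $M$ near $x$. We call it an \emph{adapted chart}.

\begin{definition}
The \emph{canonical foliations} $\cF_1$ and $\cF_2$ are given near $N$, in adapted charts, by $\{z=\text{constant}\}$ and $\{w=\text{constant}\}$ respectively.
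\end{definition}

The proof of Theorem \ref{thm:main} shows in passing that these local foliations fit together.

The basic example is $N^c=N\times\overline N$, with $N$ embedded as the diagonal. Here $z=\zeta(x)$ and $w=\overline{\zeta(y)}$ at the point $(x,y)$, so $\cF_1$ is the vertical foliation and $\cF_2$ the horizontal one. By Lemma \ref{lem:ext}(i), a biholomorphism between complexifications that fixes $N$ pointwise matches adapted charts. Our definition therefore agrees with that of \cite{LS}, where the foliations are transported from $N^c$.

\section{The bi-Lagrangian structure from the Hermitian metric}\label{sec:main}

In this section, we prove the main theorem. From now on, $(N,g_0,I_0,\omega_0)$ is a connected real-analytic Kähler manifold of complex dimension $n$, with $\omega_0=g_0(I_0\cdot,\cdot)$. Its Hermitian metric $h=g_0-i\omega_0$ is $I_0$-linear in the first argument and antilinear in the second, and
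\begin{equation}\label{eq:parts}
g_0=\tfrac12(h+h^t),\qquad \omega_0=\tfrac i2(h-h^t).
\end{equation}

\subsection{The main theorem}

\begin{theorem}[Loustau--Sanders]\label{thm:main}
Let $M$ be a complexification of $N$. On every sufficiently small connected neighborhood of $N$, there is exactly one complex bi-Lagrangian structure $(\omega,\cF_1,\cF_2)$ with the following properties:
\begin{enumerate}[(i)]
\item $\omega=\omega_0^c$.
\item $\cF_1$ and $\cF_2$ are the canonical foliations.
\item Its metric is $g=-i\,g_0^c$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $H=h^c$. Locally $h=\sum h_{jk}\,d\zeta^j\otimes d\bar\zeta^k$, with $(h_{jk})$ invertible. Hence every point of $N$ lies in a connected adapted chart in which, with $A_{jk}=h_{jk}^c$,
\begin{equation}\label{eq:H}
H=\sum_{j,k} A_{jk}\,dz^j\otimes dw^k,\qquad \det A\neq0.
\end{equation}
We work in the union of these charts. The left kernel of $H$ is $\{dz=0\}$ and its right kernel is $\{dw=0\}$, so the canonical foliations are well defined there, and transverse.

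By \eqref{eq:parts}, the tensors $g_0^c=\frac12(H+H^t)$ and $\omega=\frac i2(H-H^t)$ extend $g_0$ and $\omega_0$. In the frame $(\partial_z,\partial_w)$,
\begin{equation}\label{eq:blocks}
g_0^c=\frac12\begin{pmatrix}0&A\\A^t&0\end{pmatrix},\qquad
\omega=\frac i2\begin{pmatrix}0&A\\-A^t&0\end{pmatrix},\qquad
F=\begin{pmatrix}-1&0\\0&1\end{pmatrix}.
\end{equation}
Thus $\omega$ is nondegenerate and vanishes on both foliations, and $\omega(F\cdot,\cdot)=-i\,g_0^c$. The holomorphic form $d\omega$ extends $d\omega_0=0$, so it vanishes by Lemma \ref{lem:ext}(i). This proves existence. Uniqueness holds because (i) and (ii) prescribe the triple.
\end{proof}

\begin{remark}
The Kähler condition is used only to get $d\omega=0$, and the positivity of $g_0$ only to get $\det A\ne0$. In particular the proof also covers pseudo-Kähler metrics.
\end{remark}

\subsection{The domain of the structure}

In $N^c$ we have \emph{product charts} $z=\zeta(x)$, $w=\overline{\zeta'(y)}$, where $\zeta$ and $\zeta'$ are any two holomorphic charts of $N$. They allow us to move away from the diagonal.

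\begin{corollary}\label{cor:domain}
Let $U\subset N^c$ be a connected open neighborhood of $N$ on which $\omega_0$ has a nondegenerate holomorphic extension $\omega$. Then $h$ has an extension $H$ to $U$, of the form \eqref{eq:H} in every product chart, and Theorem \ref{thm:main} holds on $U$.
\end{corollary}

\begin{proof}
Write $u=u_1+u_2$ with $u_1$ vertical and $u_2$ horizontal, and set $H(u,v)=-2i\,\omega(u_2,v_1)$. This holomorphic tensor has the form $\sum A_{jk}\,dz^j\otimes dw^k$ in product charts, and it extends $h$ by \eqref{eq:blocks}. Lemma \ref{lem:ext}(i) gives $\omega=\frac i2(H-H^t)$ on $U$, so $\det A\ne0$. The preceding proof now applies on $U$.
\end{proof}

\begin{remark}\label{rem:nondeg}
Nondegeneracy is not automatic. For $N=\C$ and $h=(1+|\zeta|^2)\,d\zeta\otimes d\bar\zeta$, the form $\omega=\frac i2(1+zw)\,dz\wedge dw$ is holomorphic on $N^c$ and vanishes where $zw=-1$. Accordingly, when \cite{LS} assumes that $\omega_0$ extends to all of $N^c$, we understand that it extends as a symplectic form, which is how the assumption is used there.
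\end{remark}

\section{The hyper-Hermitian structure from the Hermitian metric}\label{sec:HH}

In this section, we write down the almost hyper-Hermitian structure of \cite[\S 6.3]{LS} and decide when it is integrable. We fix $U\subset N^c$ as in Corollary \ref{cor:domain}, and call $U_x=U\cap(\{x\}\times\overline N)$ the \emph{slice} over $x\in N$.

\subsection{Admissible structures}

An \emph{almost hyper-Hermitian structure} $(G,I,J,K)$ consists of a Riemannian metric $G$ and three $G$-orthogonal almost complex structures with $IJ=-JI=K$. We put $\omega_I=G(I\cdot,\cdot)$, and likewise for $J$ and $K$. The structure is \emph{hyper-Kähler} if $I$, $J$, $K$ are parallel for the Levi-Civita connection of $G$.

\begin{definition}[{\cite[\S 6.2]{LS}}]
An almost hyper-Hermitian structure on $U$ is \emph{admissible} if:
\begin{enumerate}[(i)]
\item $J$ is the complex structure of $N^c$.
\item $G$, $I$, $\omega_I$ restrict on $TN$ to $g_0$, $I_0$, $\omega_0$.
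\item $\omega_I-i\omega_K=\omega$.
\end{enumerate}
\end{definition}

\subsection{Parallel frames along the slices}

Let $(e_j)$ be an $h$-unitary basis of $T_xN$. The vectors $X_j=(e_j,0)$ are a basis of the horizontal space at every point of $U_x$. Since $H$ pairs the horizontal and vertical spaces perfectly, there is a unique vertical frame $(Y_k)$ along $U_x$ such that
\begin{equation}\label{eq:dual}
H(X_j,Y_k)=\delta_{jk}.
\end{equation}
These frames are defined on the whole slice, whatever its topology. At the point $(x,x)$ we have $H((u,0),(0,v))=H((u,u),(v,v))=h(u,v)$, so $Y_k=(0,e_k)$ there.

\begin{lemma}\label{lem:parallel}
The fields $X_j$ and $Y_k$ are parallel along $U_x$ for the bi-Lagrangian connection.
\end{lemma}

\begin{proof}
In a product chart, split $dA=d_zA+d_wA$ according to the two groups of variables, and define a holomorphic connection by
\[
\nabla\partial_{z^j}=\sum_m(d_zA\cdot A^{-1})_{jm}\,\partial_{z^m},\qquad
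\nabla\partial_{w^k}=\sum_m(A^{-1}\cdot d_wA)_{mk}\,\partial_{w^m}.
\]
It preserves the horizontal and vertical bundles, and $H(\nabla\partial_{z^j},\partial_{w^k})+H(\partial_{z^j},\nabla\partial_{w^k})=dA_{jk}$. Hence $\nabla H=0$, and so $\nabla g=0$. It is torsion-free, because $d\omega=0$ says that $\partial A_{jk}/\partial z^l$ is symmetric in $j,l$ and that $\partial A_{jk}/\partial w^l$ is symmetric in $k,l$. It is therefore the bi-Lagrangian connection.

Along $U_x$ we have $dz=0$, so the $\partial_{z^j}$ are parallel, and so are their constant combinations $X_j$. Differentiating \eqref{eq:dual} shows that the $Y_k$ are parallel as well.
\end{proof}

\subsection{Construction of the structure}

\begin{theorem}\label{thm:HH}
There is an admissible almost hyper-Hermitian structure on $U$ that is $\nabla$-parallel along $\cF_1$. It is unique if the slices $U_x$ are connected.
\end{theorem}

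\begin{proof}
Write a tangent vector to $U$ at a point of $U_x$ as $\xi=\sum (a_jX_j+b_jY_j)$, with $(a,b)\in\C^n\times\C^n$, and put $a\cdot b=\sum a_jb_j$. Then
\[
H(\xi,\xi')=a\cdot b',\qquad \omega(\xi,\xi')=\tfrac i2(a\cdot b'-b\cdot a').
\]
Define
\begin{equation}\label{eq:HH}
\begin{gathered}
G(\xi,\xi')=\tfrac12\Real\big(a\cdot\bar a'+b\cdot\bar b'\big),\\
I(a,b)=(i\bar b,-i\bar a),\qquad J(a,b)=(ia,ib),\qquad K(a,b)=(\bar b,-\bar a).
\end{gathered}
\end{equation}
A change of unitary basis acts by $(a,b)\mapsto(Pa,\bar Pb)$ with $P\in\mathrm U(n)$, which preserves these formulas. They thus define tensors on $U$. The tensors are real-analytic, since Gram--Schmidt provides local real-analytic unitary frames on $N$. They are parallel along $\cF_1$ by Lemma \ref{lem:parallel}.

The maps $I$, $J$, $K$ are orthogonal, have square $-1$ and satisfy $IJ=-JI=K$, and $J$ is the complex structure of $N^c$. Moreover
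\[
\omega_I=\tfrac12\Real\big(i\bar b\cdot\bar a'-i\bar a\cdot\bar b'\big)=\Real\omega,\qquad
\omega_K=\tfrac12\Real\big(\bar b\cdot\bar a'-\bar a\cdot\bar b'\big)=-\Imag\omega.
\]
At $(x,x)$, the vector $\sum a_je_j\in T_xN$ has coordinates $(a,\bar a)$, because $J$ acts as $-I_0$ on the second factor. On such vectors, $G$ is $\Real(a\cdot\bar a')=g_0$ and $I$ is $a\mapsto ia$. So the structure is admissible.

For uniqueness, consider any admissible structure at a point of $N$. The map $I$ is prescribed on $TN$, hence on $J\,TN$ by anticommutation. This determines $K=IJ$ and $G=\Real\omega(\cdot,I\cdot)$ at that point. Finally, two tensors that are parallel along a connected slice $U_x$ and agree at $(x,x)$ agree on $U_x$.
\end{proof}

\begin{remark}
Theorem \ref{thm:HH} contains both assertions of the main theorem of \cite[\S 6.3]{LS}. For the local one, $N$ has arbitrarily small neighborhoods with connected slices: take unions of sets $\{(x,y): x\in V,\ \operatorname{dist}(x,y)<\varepsilon\}$ with $V\subset N$ open. For the global one, take $U=N^c$; the assumption in \cite{LS} that $N$ is simply connected is not needed. The nondegeneracy of $\omega$ (Remark \ref{rem:nondeg}) cannot be dropped, since admissibility forces $\Real\omega=\omega_I$ to be nondegenerate.
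\end{remark}

\subsection{Integrability}

The following criterion was proposed in \cite[\S 6.3]{LS}. It is analogous to Dombrowski's flatness criterion for tangent bundles \cite{Dombrowski}.

\begin{theorem}\label{thm:flat}
The structure \eqref{eq:HH} is hyper-Kähler if and only if $g_0$ is flat.
\end{theorem}

\begin{proof}
Regard $U_x$ as an open subset of $\overline N$, and let $k_x$ be the Riemannian metric on it for which the fields $Y_j$, $JY_j$ are orthonormal. These fields commute, since they are tangent to $U_x$ and parallel along it for a torsion-free connection. So $k_x$ is flat. It agrees with $g_0$ at the point $x$.

By \eqref{eq:HH}, we have $2\omega_J=p^*\omega_0+\sigma$, where $p(x,y)=x$, and where $\sigma$ is the $2$-form that equals $k_x(J\cdot,\cdot)$ on each slice and has zero contraction with horizontal vectors. If the structure is hyper-Kähler, then $\omega_J$ is closed, hence so is $\sigma$. By Cartan's formula, $\sigma$ is then invariant under horizontal vector fields. So if $V\subset N$ is a connected open set with $V\times V\subset U$, the metric $k_x|_V$ does not depend on $x\in V$. For $x,y\in V$ this gives $k_x(y)=k_y(y)=g_0(y)$, and $g_0$ is flat on $V$. Such sets $V$ cover $N$.

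Conversely, if $g_0$ is flat, then $N$ has local holomorphic coordinates with $h_{jk}=\delta_{jk}$. In the corresponding adapted charts we may take $X_j=\partial_{z^j}$ and $Y_j=\partial_{w^j}$, so the tensors \eqref{eq:HH} have constant coefficients. The covariant derivatives of $I$, $J$, $K$ with respect to $G$ therefore vanish near $N$. Being real-analytic, they vanish on $U$.
\end{proof}

\subsection{Example: $\C P^1$}

For the Fubini--Study metric $h=(1+|\zeta|^2)^{-2}\,d\zeta\otimes d\bar\zeta$, we find
\[
H=\frac{dz\otimes dw}{(1+zw)^2},\qquad
\omega=\frac{i\,dz\wedge dw}{2(1+zw)^2},\qquad
g=\frac{-i\,dz\,dw}{(1+zw)^2},
\]
where $dz\,dw=\frac12(dz\otimes dw+dw\otimes dz)$. The frame \eqref{eq:dual} is $X=(1+|z|^2)\,\partial_z$ and $Y=\frac{(1+zw)^2}{1+|z|^2}\,\partial_w$, so
\[
G=\frac12\left(\frac{|dz|^2}{(1+|z|^2)^2}+\frac{(1+|z|^2)^2}{|1+zw|^4}\,|dw|^2\right).
\]
This is the metric obtained in \cite[\S 6.5]{LS} by solving the equation of parallel transport.

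\end{document}
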